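\documentclass[11pt,twoside,leqno]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{txfonts}
\usepackage{hyperref}

\allowdisplaybreaks
\def\L{\mathcal{L}}
\def\R{\mathcal{R}}
\def\Dom{\operatorname{Dom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Riesz transform under perturbations\\ via comparison of square roots}
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 58J35; Secondary 42B20; 47A60.
\endgraf{\it Key words and phrases: Riesz transform, perturbation, square root, resolvent}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11.5cm}\small
\noindent{\bf Abstract}. We give a short proof of the theorem of Jiang and Lin
on the stability of the Riesz transform in $L^p$, $p>2$, under changes of the
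metric that decay on average. The proof compares the square roots of the two
Laplacians at low frequency. It needs no iteration and no weighted $L^p$
estimate for the gradient of the heat kernel, and it works at each fixed
exponent.
\end{minipage}
\end{center}
\vspace{0.2cm}

\section{Introduction}
\hskip\parindent
Let $(M,g)$ be a connected Riemannian manifold of dimension $n\ge2$, complete
and not compact. This note gives a short proof of a theorem of Jiang and Lin
\cite{jl} about the effect of a change of metric on the Riesz transform.

We write $\mu$, $\nabla$ and $\L$ for the volume, the gradient and the
non-negative Laplacian of $g$. Its distance, balls and heat kernel are $d$,
$B(x,r)$ and $p_t(x,y)$, and $V(x,r)=\mu(B(x,r))$. Objects attached to a second
metric $g_0$ carry the index $0$. The two metrics are called comparable if
\begin{equation}\label{comparable}
C^{-1}g\le g_0\le Cg
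\end{equation}
for some $C\ge1$. The problem is to decide when $L^p$-boundedness passes from
$\nabla_0\L_0^{-1/2}$ to $\nabla\L^{-1/2}$.

For $p\le 2$ no comparison is needed. Consider the doubling condition
$$V(x,2r)\le C_DV(x,r),\quad \forall\,x\in M,\ r>0,\leqno(D)$$
and the Gaussian upper bound
$$p_t(x,y)\le\frac{C}{V(x,\sqrt t)}\exp\left\{-c\frac{d^2(x,y)}{t}\right\},
\quad\forall\,x,y\in M,\ t>0.\leqno(GUB)$$
Coulhon and Duong \cite[Theorem 1.1]{cd99} proved that under $(D)$ and $(GUB)$
the operator $\nabla\L^{-1/2}$ is bounded on $L^q(M,\mu)$ for every $q\in(1,2]$.
Recently Chen, Jiang, Li and Li \cite[Corollary 1.2]{cjll} obtained the same
conclusion on all complete manifolds.

For $p>2$, boundedness can fail even for uniformly elliptic operators on
$\mathbb R^n$ with smooth coefficients; see \cite[Proposition 1.1]{jl}. Some
closeness at large scales is therefore required. To measure it, let
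$A=g_0^{-1}g$ be the field of endomorphisms with entries $g_0^{ij}g_{jk}$. It is
self-adjoint with respect to $g$, and we put
$$\sigma(x)=|I-A(x)|,$$
where $|\cdot|$ is the operator norm. By \eqref{comparable}, $\sigma$ is bounded.
We prove the following.

\begin{thm}\label{main}
Let $g$ and $g_0$ be comparable, let $(M,g)$ satisfy $(D)$ and $(GUB)$, and
suppose that for some $\epsilon>0$
$$\fint_{B_0(x,r)}\sigma\,d\mu_0\le Cr^{-\epsilon},
\quad\forall\,x\in M,\ r>1.\leqno(GD)$$
Let $p\in(2,\infty)$. If $\nabla_0\L_0^{-1/2}$ is bounded on $L^p(M,\mu_0)$ and
$\nabla(1+\L)^{-1/2}$ is bounded on $L^p(M,\mu)$, then $\nabla\L^{-1/2}$ is
bounded on $L^p(M,\mu)$.
\end{thm}

We make two remarks on the statement. First, in \cite{jl} the condition $(GD)$
is imposed on each entry $\delta_{ik}-g_0^{ij}g_{jk}$ of $I-A$. Since $\sigma$ is
the spectral radius of $I-A$, it is at most the sum of the moduli of these
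entries in any frame, so that condition implies the one above. Second, the main
theorem of \cite{jl}, Theorem 1.2 there, has its hypotheses and its conclusion
for all $p$ in an interval $(2,p_0)$. It follows by applying Theorem \ref{main}
to each such $p$. The statement for a single exponent was obtained in
\cite[Theorem 2.4]{jl} under an additional Poincar\'e inequality, which is thus
unnecessary.

The approach to this problem through resolvents is due to Coulhon and Dungey
\cite{cdn07}, who treated integrable perturbations under an ultracontractivity
assumption. Jiang and Lin follow their scheme and estimate
$\nabla[(1+t\L_0)^{-1}-(1+t\L)^{-1}]$ on $L^p$. To extract decay from $(GD)$,
they transfer $(GUB)$ to $g_0$ and use the weighted estimates of \cite{acdh} for
the gradient of its heat kernel, at an exponent larger than $p$. An iteration
then raises the decay rate of $\nabla(1+t\L)^{-1}$ step by step to $t^{-1/2}$.
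For compact perturbations that may alter the topology, see Carron \cite{ca07}
and Devyver \cite{de15}.

We keep from \cite{cdn07,jl} the resolvent identity and the splitting of
$\L-\L_0$ into a divergence term and a density term, but we apply them to
$\L^{1/2}-\L_0^{1/2}$. Roughly speaking, the solution of $\L_0^{1/2}v=f$ solves
$\L^{1/2}v=f$ up to an error that is bounded in $L^p$ and small at low frequency.
The local Riesz transform controls the high frequencies of the error, and the
low frequencies are absorbed in a single step. The smallness is proved at the
dual exponent, which is below $2$, where one integration by parts suffices. That
computation is a weighted form of Stein's argument for the Littlewood--Paley
function \cite{st70}, used on manifolds in \cite{cd03}. The regularization by
$\eta+\L^{1/2}$ is taken from \cite{cjll}. Apart from elementary semigroup
theory, the only result quoted in the proof of Theorem \ref{main} is the theorem
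of Coulhon and Duong stated above, which is also used in \cite{jl}.

The geometric hypotheses enter only through that theorem and through the decay
of $e^{-t\L}\sigma$. Quoting the preprint \cite{cjll} in place of \cite{cd99}, we
therefore get a version without $(D)$ and $(GUB)$.

\begin{cor}\label{cor-general}
Let $g$ and $g_0$ be comparable, and suppose that for some $\epsilon>0$
$$\|e^{-t\L}\sigma\|_\infty\le Ct^{-\epsilon/2},\quad\forall\,t>0.\leqno(HD)$$
Let $p\in(2,\infty)$. If $\nabla_0\L_0^{-1/2}$ is bounded on $L^p(M,\mu_0)$ and
$\nabla(1+\L)^{-1/2}$ is bounded on $L^p(M,\mu)$, then $\nabla\L^{-1/2}$ is
bounded on $L^p(M,\mu)$.
\end{cor}

As $\sigma$ is bounded, $(HD)$ is a restriction only for $t\ge1$. It holds in
the setting of \cite{cdn07}: if $\|e^{-t\L}\|_{1\to\infty}\le Ct^{-\nu/2}$ for
some $\nu>0$ and all $t\ge1$, and $\sigma\in L^s$ with $1\le s<\infty$, then
interpolation gives $(HD)$ with $\epsilon=\nu/s$.

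Section \ref{sec-proof} contains the proofs of Theorem \ref{main} and Corollary
\ref{cor-general}. The standard resolvent bounds that we use are verified in
Appendix \ref{appendix}.

\section{Perturbation of the metric}\label{sec-proof}
\hskip\parindent
All functions in this section are real-valued. By \eqref{comparable}, the two
metrics define the same spaces $L^p$ and $W^{1,2}$, with equivalent norms. We
take $\|\cdot\|_p$ with respect to $g$ and $\mu$, and compute operator norms
$\|\cdot\|_{p\to p}$ on $L^2\cap L^p$. By completeness, $W^{1,2}$ is the domain
of both $\L^{1/2}$ and $\L_0^{1/2}$. As usual, $\nabla\L^{-1/2}$ means the partial
isometry $\R$ in the polar decomposition $\nabla=\R\L^{1/2}$ on $L^2$.

We may decrease $\epsilon$, so we assume $\epsilon\le1$ and set
$$q=\frac{p}{p-1}\in(1,2),\qquad
\alpha=\frac\epsilon2\left(\frac1q-\frac12\right)\in\left(0,\frac14\right).$$
Constants $C$ never depend on the functions involved or on the parameters
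$\lambda,\delta,\eta$. We regard $\L$ as a map from $W^{1,2}$ to its dual, into
which $L^2$ is embedded by means of $\mu$, and put
$$R_\lambda=(\lambda+\L)^{-1}\quad(\lambda>0),\qquad
Eu=\L u-\L_0u\quad(u\in\Dom(\L_0)).$$
The operators $R_\lambda$ are symmetric, commute with each other, and map the
dual of $W^{1,2}$ onto $W^{1,2}$. In particular $R_\lambda Eu$ is a function.

Under the hypotheses of Theorem \ref{main}, every $u\in W^{1,2}$ satisfies
\begin{align}
\|\nabla u\|_p&\le C\|\L_0^{1/2}u\|_p,\label{riesz0}\\
\|\nabla u\|_p&\le C\big(\|\L^{1/2}u\|_p+\|u\|_p\big),\label{local}\\
\|\L^{1/2}u\|_p&\le C\|\nabla u\|_p.\label{reverse}
\end{align}
Here \eqref{riesz0} is the hypothesis on $\L_0$, and \eqref{local} follows from
the hypothesis on $\nabla(1+\L)^{-1/2}$ and \eqref{a2}. For \eqref{reverse}, note
that $\L^{1/2}u=\R^*\nabla u$ and that $\R$ is bounded on $L^q$ by \cite{cd99}.

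We prove the theorem first. The perturbation enters through two estimates,
\eqref{resolvent} and \eqref{roots}, which are established afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
For $\eta>0$ set
$$T_\eta=\nabla(\eta+\L^{1/2})^{-1},\qquad Q_\eta=\L^{1/2}(\eta+\L^{1/2})^{-1},
\qquad N_\eta=\|T_\eta\|_{p\to p}.$$
By \eqref{a1} and \eqref{local}, we have $\|Q_\eta\|_{p\to p}\le2$ and
$N_\eta<\infty$. We shall bound $N_\eta$ independently of $\eta$. Fix
$f\in L^2\cap L^p$ with $\|f\|_p=1$, and let $0<\delta\le1$.

{\bf Step 1} (an approximate solution). Put
$$w=(1+\L_0)^{-1}f,\qquad v=(\eta+\L_0^{1/2})^{-1}w.$$
Lemma \ref{lemma-a} bounds $w$, $\L_0^{1/2}w$ and $\L_0w$ in $L^p$. It also bounds
the operator $\L_0^{1/2}(\eta+\L_0^{1/2})^{-1}$, which maps $w$ to $\L_0^{1/2}v$
and $\L_0^{1/2}w$ to $\L_0v$. With \eqref{riesz0} this gives
\begin{equation}\label{vw}
\|w\|_p+\|\nabla w\|_p+\|\L_0w\|_p
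+\|\nabla v\|_p+\|\L_0^{1/2}v\|_p+\|\L_0v\|_p\le C.
\end{equation}
Since $f=(\eta+\L_0^{1/2})v+\L_0w$, we can write
$$f=(\eta+\L^{1/2})v+h,\qquad h=\L_0w-(\L^{1/2}-\L_0^{1/2})v.$$
By \eqref{reverse} and \eqref{vw}, $\|h\|_p\le C$. As
$h=\delta R_\delta h+\L R_\delta h$, we have
\begin{equation}\label{split}
T_\eta f=\nabla v+T_\eta(\delta R_\delta h)+T_\eta(\L R_\delta h).
\end{equation}

{\bf Step 2} (low frequencies). Writing $\L_0w=\L w-Ew$ and applying
\eqref{resolvent}, \eqref{roots} and \eqref{vw}, we get
\begin{align*}
\|\delta R_\delta h\|_p
&\le\delta\|\L R_\delta w\|_p+\|\delta R_\delta Ew\|_p
+\|\delta R_\delta(\L^{1/2}-\L_0^{1/2})v\|_p\\
&\le C\big(\delta+\delta^\alpha+\delta^{\alpha^2}\big)\le C\delta^{\alpha^2}.
\end{align*}
Hence $\|T_\eta(\delta R_\delta h)\|_p\le C\delta^{\alpha^2}N_\eta$.

{\bf Step 3} (high frequencies). The last term of \eqref{split} is $\nabla z$,
where $z=Q_\eta\L^{1/2}R_\delta h$. By \eqref{local} and Lemma \ref{lemma-a},
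$$\|\nabla z\|_p\le
C\big(\|Q_\eta\L R_\delta h\|_p+\|Q_\eta\L^{1/2}R_\delta h\|_p\big)
\le C\delta^{-1/2}.$$

{\bf Step 4} (absorption). Inserting these bounds in \eqref{split} and taking the
supremum over $f$ yields
$$N_\eta\le C\delta^{-1/2}+C\delta^{\alpha^2}N_\eta.$$
Fix $\delta$ so that $C\delta^{\alpha^2}\le1/2$. As $N_\eta$ is finite, it follows
that $N_\eta\le 2C\delta^{-1/2}$ for every $\eta>0$. Finally, $\R$ vanishes on
$\ker\L$, so the spectral theorem gives $T_\eta f=\R Q_\eta f\to\R f$ in $L^2$ as
$\eta\to0$. Fatou's lemma along a sequence converging almost everywhere shows
that $\|\R f\|_p\le 2C\delta^{-1/2}$.
\end{proof}

It remains to prove \eqref{resolvent} and \eqref{roots}. The first task is to
pass from averages over balls to averages against the heat kernel.

\begin{lem}\label{lem-heat}
If \eqref{comparable} and $(GD)$ hold and $(M,g)$ satisfies $(D)$ and $(GUB)$,
then $(HD)$ holds.
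\end{lem}
\begin{proof}
By \eqref{comparable}, $B(x,r)\subset B_0(x,Cr)\subset B(x,C^2r)$. Hence $(GD)$ and
$(D)$ give $\fint_{B(x,r)}\sigma\,d\mu\le Cr^{-\epsilon}$ for $r>1$. The same bound
holds for $r\le1$, because $\sigma$ is bounded. Summing $(GUB)$ over dyadic annuli
and using $(D)$, we obtain
$$e^{-t\L}\sigma(x)\le C\sum_{k=0}^\infty e^{-c4^{k-1}}C_D^k
\fint_{B(x,2^k\sqrt t)}\sigma\,d\mu\le Ct^{-\epsilon/2}.$$
\end{proof}

\begin{prop}\label{prop-resolvent}
Assume \eqref{comparable} and $(HD)$. Then for all $u\in\Dom(\L_0)$ and
$\lambda>0$,
\begin{equation}\label{resolvent}
\|\lambda R_\lambda Eu\|_p\le
C\lambda^\alpha\big(\lambda^{1/2}\|\nabla u\|_p+\|\L_0u\|_p\big).
\end{equation}
\end{prop}
\begin{proof}
{\bf Step 1} (duality). We have $\nabla_0=A\nabla$ and $d\mu_0=\rho\,d\mu$, where
$\rho=(\det A)^{-1/2}$. The eigenvalues of $A$ lie in a fixed compact subset of
$(0,\infty)$, so $|I-\rho A|+|\rho-1|\le C\sigma$.

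Let $\phi\in L^2\cap L^q$ with $\|\phi\|_q=1$, and put $\psi=\lambda R_\lambda\phi$.
The definition of $\L_0$ gives
$\int_M\psi\,(\L_0u)\,\rho\,d\mu=\int_M\langle\rho A\nabla u,\nabla\psi\rangle\,d\mu$.
By the symmetry of $R_\lambda$, therefore,
\begin{align*}
\int_M\phi\,\lambda R_\lambda Eu\,d\mu
&=\int_M\langle\nabla u,\nabla\psi\rangle\,d\mu-\int_M\psi\,\L_0u\,d\mu\\
&=\int_M\langle(I-\rho A)\nabla u,\nabla\psi\rangle\,d\mu
+\int_M(\rho-1)\,\psi\,\L_0u\,d\mu.
\end{align*}
So it is enough to show that
\begin{equation}\label{dual}
\|\sigma\nabla\psi\|_q\le C\lambda^{\alpha+1/2},\qquad
\|\sigma\psi\|_q\le C\lambda^{\alpha}.
\end{equation}
Treating the positive and negative parts of $\phi$ separately, we may assume that
$\phi\ge0$. The operator $\lambda R_\lambda$ has a positive symmetric kernel of
mass at most one, so $\psi>0$ and $\|\psi\|_q\le1$.

{\bf Step 2} (the gain). Since $\epsilon\le1$, $(HD)$ gives
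$$\|\lambda R_\lambda\sigma\|_\infty\le
C\lambda\int_0^\infty e^{-\lambda t}t^{-\epsilon/2}\,dt\le C\lambda^{\epsilon/2}.$$
By Jensen's inequality $\psi^q\le\lambda R_\lambda(\phi^q)$, and hence
$$\int_M\sigma\psi^q\,d\mu\le\int_M\phi^q\,\lambda R_\lambda\sigma\,d\mu
\le C\lambda^{\epsilon/2}.$$
As $\sigma^{2q/(2-q)}\le C\sigma$, H\"older's inequality shows that for every
measurable $F\ge0$,
\begin{align}
\|\sigma F\|_q
&\le\left(\int_M\sigma^{2q/(2-q)}\psi^q\,d\mu\right)^{1/q-1/2}
\left(\int_M\psi^{q-2}F^2\,d\mu\right)^{1/2}\label{holder}\\
&\le C\lambda^\alpha\left(\int_M\psi^{q-2}F^2\,d\mu\right)^{1/2}.\nonumber
\end{align}
The choice $F=\psi$ proves the second bound in \eqref{dual}.

{\bf Step 3} (integration by parts). For $s>0$, the function
$\psi_s=(\psi+s)^{q-1}-s^{q-1}$ lies in $W^{1,2}$ and satisfies
$0\le\psi_s\le\psi^{q-1}$. Since $\L\psi=\lambda(\phi-\psi)\le\lambda\phi$,
$$(q-1)\int_M(\psi+s)^{q-2}|\nabla\psi|^2\,d\mu=\int_M\psi_s\,\L\psi\,d\mu
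\le\lambda\int_M\psi^{q-1}\phi\,d\mu\le\lambda.$$
By monotone convergence, $\int_M\psi^{q-2}|\nabla\psi|^2\,d\mu\le\lambda/(q-1)$.
Now \eqref{holder} with $F=|\nabla\psi|$ proves the first bound in \eqref{dual}.
\end{proof}

\begin{prop}\label{prop-roots}
Assume \eqref{comparable}, $(HD)$ and \eqref{riesz0}. Then for all
$v\in\Dom(\L_0)$ and $0<\delta\le1$,
\begin{equation}\label{roots}
\|\delta R_\delta(\L^{1/2}-\L_0^{1/2})v\|_p\le
C\delta^{\alpha^2}\big(\|\L_0^{1/2}v\|_p+\|\L_0v\|_p\big).
\end{equation}
\end{prop}
\begin{proof}
We may assume that $\|\L_0^{1/2}v\|_p+\|\L_0v\|_p\le1$. Put
$u_\lambda=(\lambda+\L_0)^{-1}v$. By \eqref{riesz0} and Lemma \ref{lemma-a},
\begin{equation}\label{ulambda}
\|\nabla u_\lambda\|_p\le C\lambda^{-1},\qquad
\|\L_0u_\lambda\|_p\le C\min\{\lambda^{-1/2},\lambda^{-1}\}.
\end{equation}
For $H=\L$ and for $H=\L_0$, the spectral theorem gives the classical formula
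$$H^{1/2}v=\frac1\pi\int_0^\infty\big(v-\lambda(\lambda+H)^{-1}v\big)
\frac{d\lambda}{\sqrt\lambda},$$
as an improper integral in $L^2$. Subtracting the two formulas and using
$u_\lambda-R_\lambda v=R_\lambda Eu_\lambda$, we find
\begin{equation}\label{difference}
\delta R_\delta(\L^{1/2}-\L_0^{1/2})v
=\frac1\pi\int_0^\infty(\delta R_\delta)(\lambda R_\lambda)Eu_\lambda\,
\frac{d\lambda}{\sqrt\lambda}.
\end{equation}
The operators $\delta R_\delta$ and $\lambda R_\lambda$ commute and are
contractions on $L^p$. We may thus discard either one and apply
\eqref{resolvent} to the other. In view of \eqref{ulambda}, this gives
$$\|(\delta R_\delta)(\lambda R_\lambda)Eu_\lambda\|_p
\le C\min\{\lambda^{\alpha-1/2},\,\delta^\alpha\lambda^{-1}\}.$$
Therefore the $L^p$ norm of \eqref{difference} is at most
$$C\int_0^{\delta^\alpha}\lambda^{\alpha-1}\,d\lambda
+C\delta^\alpha\int_{\delta^\alpha}^\infty\lambda^{-3/2}\,d\lambda
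\le C\big(\delta^{\alpha^2}+\delta^{\alpha/2}\big)\le C\delta^{\alpha^2}.$$
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{proof}[Proof of Corollary \ref{cor-general}]
Since $\sigma$ is bounded, we may again assume $\epsilon\le1$. The conditions
$(D)$, $(GUB)$ and $(GD)$ were used above only to obtain $(HD)$ and
\eqref{reverse}. The former is now a hypothesis. The latter holds because $\R$ is
bounded on $L^q$ on every complete manifold, by \cite[Corollary 1.2]{cjll}.
\end{proof}

\appendix

\section{Appendix}\label{appendix}
\hskip\parindent
The following bounds are standard, and use only that the heat semigroup is a
contraction on $L^p$. Here $H$ is $\L$ or $\L_0$, and norms are taken with respect
to the corresponding volume. Passing from $\mu_0$ to $\mu$ only changes the
constants.

\begin{lem}\label{lemma-a}
For every $\lambda>0$,
\begin{gather}
\|\lambda(\lambda+K)^{-1}\|_{p\to p}\le1,\qquad
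\|K(\lambda+K)^{-1}\|_{p\to p}\le2\qquad(K=H\text{ or }H^{1/2}),\label{a1}\\
\|(\lambda+H)^{1/2}-H^{1/2}\|_{p\to p}\le\lambda^{1/2},\label{a2}\\
\|H^{1/2}(\lambda+H)^{-1}\|_{p\to p}\le2\lambda^{-1/2}.\label{a3}
\end{gather}
\end{lem}
\begin{proof}
By subordination, $e^{-tH^{1/2}}$ is an average of the operators $e^{-sH}$, so it
is also a contraction. Thus \eqref{a1} follows from
$(\lambda+K)^{-1}=\int_0^\infty e^{-\lambda t}e^{-tK}\,dt$. Likewise
$$(\lambda+H)^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty e^{-\lambda t}e^{-tH}
\frac{dt}{\sqrt t}$$
has norm at most $\lambda^{-1/2}$. The identities
\begin{align*}
(\lambda+H)^{1/2}-H^{1/2}&=\frac12\int_0^\lambda(s+H)^{-1/2}\,ds,\\
H^{1/2}(\lambda+H)^{-1}&=(\lambda+H)^{-1/2}
-\big[(\lambda+H)^{1/2}-H^{1/2}\big](\lambda+H)^{-1}
\end{align*}
then give \eqref{a2} and \eqref{a3}.
\end{proof}

\end{document}
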